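\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Two-sided estimates for the porous medium equation]{Two-sided pointwise estimates for the porous medium equation on complete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Porous medium equation, smoothing estimates, Green function, Ricci curvature, Poincar\'e inequality, Faber--Krahn inequality}

\begin{abstract}
We study the equation $\partial_tu=\Delta(u^m)$, $m>1$, on a complete noncompact Riemannian manifold. With no assumption on the geometry, we bound each solution pointwise, from above and from below, by a profile defined through a stationary problem. The constants depend only on $m$. This determines the $L^\infty$ norm of each solution, up to such constants, in terms of Green functions. When the Ricci curvature is nonnegative, we make the pointwise bounds explicit in terms of averages of the datum on balls. We thereby obtain the optimal form of the smoothing estimates of Grillo, Monticelli and Punzo, and for $L^1$ data we remove their nonparabolicity and uniform growth assumptions. Finally, we prove that two-sided bounds of Barenblatt type are equivalent to volume doubling together with the Poincar\'e inequality, and that the upper bound alone is equivalent to the relative Faber--Krahn inequality.
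\end{abstract}
\maketitle

\section{Introduction, preliminaries and statements of the main results}

The porous medium equation (PME) turns integrable data into bounded solutions. In $\mathbb R^n$ this \emph{smoothing effect} is measured by the Barenblatt solutions, for which $tu^{m-1}$ is a multiple of $(R(t)^2-|x|^2)_+$, see \cite{V}. The size of a general solution is governed by the averages of its datum on balls \cite{AC,BCP}. For the heat equation on manifolds with $\Ric\ge0$, the corresponding information is the two-sided heat kernel estimate of Li and Yau \cite{LY}. Grigor'yan \cite{G1} and Saloff-Coste \cite{SC} identified the manifolds on which that estimate is valid. We look for results of the same precision for the problem
\begin{equation}\label{pme}
\begin{cases}
\partial_tu=\Delta(u^m)&\text{in }M\times(0,\infty),\\
u(\cdot,0)=u_0\ge0&\text{in }M,
\end{cases}
\end{equation}
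where $m>1$ and $M$ is a complete noncompact Riemannian manifold.

Our starting point is the work of Grillo, Monticelli and Punzo \cite{GMP}, which uses the Green function method of \cite{BV,BE}. Let $V(x,r)$ be the volume of the ball $B_r(x)$, and let $F(r)=\inf_xV(x,r)$. They assume that $\Ric\ge0$, that $F(1)>0$, and that $rf(r)/V(x,r)$ is almost decreasing for large $r$, uniformly in $x$, for some nondecreasing $f$ with $1/f$ integrable at infinity. In particular $M$ is nonparabolic. For large times, \cite[Theorem 1.4]{GMP} can be written as
\begin{equation}\label{old}
\|u(t)\|_\infty\le\frac{C\|u_0\|_1}{F(R)},\qquad\text{where }h(R)F(R)^{m-1}=t\|u_0\|_1^{m-1}
\end{equation}
and $h(R)=R^2+Rf(R)\int_R^\infty ds/f(s)$. They also prove the decay rate $t^{-1/m}$ for data in a Green-weighted space $L^1_G(M)$, and leave its sharpness open. More recently, von Criegern, Grillo and Monticelli \cite{CGM} obtained local and fractional versions of these upper bounds on nonparabolic manifolds with $\Ric\ge0$, with a similar function $h$. They also showed that the rate $t^{-1/m}$ is sharp in $\mathbb R^n$.

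Other methods give optimal decay under isoperimetric assumptions \cite{AT}, propagation rates under the relative Faber--Krahn inequality \cite{GS,S1}, and two-sided bounds for compactly supported data in negative curvature \cite{GMV}. There are converse results as well. Euclidean smoothing is equivalent to the Sobolev inequality, see \cite{S2} and the references there. For Trudinger's equation, S\"urig \cite{S3} characterized the relative Faber--Krahn inequality by upper bounds. Elenius \cite{E}, following \cite{EK}, characterized volume doubling and the Poincar\'e inequality by intrinsic Harnack inequalities for slow diffusion equations, including the PME.

Our results are the following.
\begin{itemize}
\item On \emph{every} complete noncompact manifold we prove a two-sided pointwise estimate for each solution, with constants depending only on $m$ (Theorem \ref{T1}). It gives the order of $\|u(t)\|_\infty$ for each datum and each time in terms of Green functions (Theorem \ref{T2}).
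\item If $\Ric\ge0$, the estimate becomes explicit, with constants depending only on $m$ and on the dimension (Theorem \ref{T3}). The manifold may be parabolic or collapsing. In particular, \eqref{old} holds for all times with $R^2$ in place of $h(R)$, and in this form it is optimal on each such manifold. We also find the exact rate for data in $L^1_G(M)$ (Corollary \ref{C}).
\item We determine all manifolds on which bounds of Barenblatt type hold (Theorem \ref{T4}).
\end{itemize}

\subsection{Assumptions}
Throughout, $M$ is a complete, connected, noncompact Riemannian manifold of dimension $n$, with distance $d$ and measure $\mu$. We set
\[
p=\frac1{m-1},\qquad q=\frac m{m-1}=p+1=mp.
\]
The following conditions are assumed only where stated. Each is required for all balls $B=B_r(x)$, with positive constants independent of the ball:
\begin{gather}
V(x,2r)\le CV(x,r),\tag{VD}\label{VD}\\
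\int_B|f-f_B|^2\,d\mu\le Cr^2\int_{B_{Cr}(x)}|\nabla f|^2\,d\mu\quad\text{for all }f\in C^\infty(M),\tag{PI}\label{PI}\\
\lambda_1(\Omega)\ge\frac c{r^2}\Big(\frac{V(x,r)}{\mu(\Omega)}\Big)^{\delta}\quad\text{for all nonempty open }\Omega\subset B.\tag{FK}\label{FK}
\end{gather}
Here $f_B$ is the mean of $f$ on $B$, and $\lambda_1$ is the first Dirichlet eigenvalue. Conditions \eqref{VD} and \eqref{PI} together imply \eqref{FK}, and all three hold if $\Ric\ge0$.

Relations involving $\Delta$ are meant in the sense of distributions. Inequalities involving $u(t)$ hold a.e.\ in $M$ for each $t$. A function with locally bounded Laplacian is identified with its $C^1$ representative.

\subsection{Solutions and the stationary profile}\label{sol}
Let $X$ be the set of nonnegative functions in $L^1(M)\cap L^\infty(M)$. We recall the standard construction of solutions, see \cite{BS,CP} and \cite[Chapter 10]{V}. For $u_0\in X$ and $t>0$, the equation
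\begin{equation}\label{res}
z-t\Delta(z^m)=u_0
\end{equation}
has exactly one solution $z_t=J_tu_0$ in $X$. It is the increasing, locally uniform limit of the solutions with zero boundary values in smooth domains exhausting $M$. Uniqueness follows from Lemma \ref{MP} below. The maps $J_t$ preserve order, are contractions in $L^1$, and do not increase the $L^1$ and $L^\infty$ norms.

The \emph{solution} of \eqref{pme} is the mild solution $u(t)=\lim_k(J_{t/k})^ku_0$. It belongs to $C([0,\infty);L^1(M))$, and the resulting semigroup inherits the above properties. Since $\kappa u(\kappa^{m-1}t)$ is the solution with datum $\kappa u_0$, order preservation gives the B\'enilan--Crandall inequality \cite{BC}
\begin{equation}\label{BC}
u(\tau)\le(t/\tau)^pu(t)\qquad\text{for }0<\tau\le t.
\end{equation}

For a nonnegative $u_0\in L^1_{\rm loc}(M)$, the solution is the limit, with values in $[0,\infty]$, of the solutions whose data lie in $X$ and increase to $u_0$. The weak dual solutions of \cite{GMP} are constructed in this way.

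Formally, \eqref{BC} says that $-t\Delta(u^m)\le pu$. This suggests the following definition.

\begin{definition}
Let $\mathcal S_t$ be the set of continuous functions $\phi\ge0$ such that $-t\Delta(\phi^m)\le\phi$ in $M$. The \emph{stationary profile} of $u_0\in X$ is
\[
\Phi_t(x)=\sup\{\phi(x):\ \phi\in\mathcal S_t,\ \phi\le z_t\text{ in }M\}.
\]
\end{definition}

\subsection{Main results}
Up to constants, $u(t)$ is the largest function which obeys the B\'enilan--Crandall inequality and lies below a \emph{single} implicit Euler step.

\begin{theorem}[Pointwise estimates on any manifold]\label{T1}
There exist $a,b,C>0$, depending only on $m$, such that for every $u_0\in X$ and every $t>0$
\[
C^{-1}\Phi_{at}\le u(t)\le C\,\Phi_{bt}\qquad\text{in }M.
\]
One can take $a=\frac12q^{-m}$ and $b=2\cdot4^m$.
\end{theorem}

The $L^\infty$ norm can be expressed through linear problems alone. For a nonempty open set $\Omega\Subset M$, let $G_\Omega$ be the inverse of $-\Delta$ in $\Omega$ with Dirichlet conditions, and let $E_\Omega=G_\Omega1$.

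\begin{theorem}[Smoothing for each datum]\label{T2}
For $u_0\in X$ and $t>0$, set
\[
\mathcal N(t)=\sup_{\Omega\Subset M}\min\bigg\{\inf_\Omega\frac{G_\Omega u_0}{E_\Omega},\ \Big(\frac{\|E_\Omega\|_\infty}t\Big)^{\frac1{m-1}}\bigg\}.
\]
Then $C^{-1}\mathcal N(t)\le\|u(t)\|_\infty\le C\mathcal N(t)$, where $C$ depends only on $m$.
\end{theorem}

To state the explicit estimates, define, with $\sup\emptyset=0$,
\[
A(x,r)=\frac1{V(x,r)}\int_{B_r(x)}u_0\,d\mu,\qquad\rho(x,t)=\sup\{r>0:\ r^2<tA(x,r)^{m-1}\}.
\]

\begin{theorem}[Explicit pointwise estimates]\label{T3}
Let $\Ric\ge0$. There exists $C=C(n,m)$ such that, for every nonnegative $u_0\in L^1_{\rm loc}(M)$, every $t>0$ and a.e.\ $x\in M$,
\begin{equation}\label{main}
\frac{\rho(x,t/C)^2}{Ct}\le u(x,t)^{m-1}\le\frac{C\rho(x,Ct)^2}t.
\end{equation}
More generally, the upper bound holds under \eqref{FK}, and both bounds hold under \eqref{VD} and \eqref{PI}, with $C$ depending on $m$ and $M$.
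\end{theorem}

In $\mathbb R^n$, \eqref{main} is essentially a reformulation of classical estimates \cite{AC,BCP,V}. It includes finite propagation, since $\rho$ may vanish, and it covers data that grow at infinity.

For $\tau>0$, let $R_x(\tau)$ be the unique solution $R$ of $R^2V(x,R)^{m-1}=\tau$. If $M$ has a minimal positive Green function $G$, we set, as in \cite{GMP},
\[
\|u_0\|_{L^1_G}=\sup_{x\in M}\Big(\int_{B_1(x)}u_0\,d\mu+\int_{M\setminus B_1(x)}u_0\,G(x,\cdot)\,d\mu\Big).
\]

\begin{corollary}[Optimal smoothing for $L^1$ and $L^1_G$ data]\label{C}
Let $\Ric\ge0$.
\begin{itemize}
\item[(a)] Let $t,\alpha>0$. If $\|u_0\|_1=\alpha$, then $u(x,t)\le C\alpha/V(x,R_x(t\alpha^{m-1}))$. If $F(1)>0$, then
\begin{equation}\label{new}
\sup_{\|u_0\|_1=\alpha}\|u(t)\|_\infty\asymp\frac\alpha{F(R)},\qquad\text{where }R^2F(R)^{m-1}=t\alpha^{m-1}.
\end{equation}
The constants depend only on $n$ and $m$. If $F(1)=0$, the supremum is infinite.
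\item[(b)] Let $g(x,r)=\int_r^\infty s\,V(x,s)^{-1}ds$. Assume that $\sup_xg(x,1)<\infty$, as is the case under the hypotheses of \cite{GMP}. Set
\[
h_*(r)=r^2+\inf_xV(x,r)g(x,r),\qquad r(t)=\sup\{r>0:\ r^2h_*(r)^{m-1}<t\}.
\]
Then, for large $t$ and with constants depending on $m$ and $M$,
\[
\sup_{\|u_0\|_{L^1_G}\le1}\|u(t)\|_\infty\asymp\Big(\frac{r(t)^2}t\Big)^{\frac1{m-1}}.
\]
\end{itemize}
\end{corollary}

\begin{remark}
Since $h(R)\ge R^2$, the radius in \eqref{new} is at least the radius in \eqref{old}, so \eqref{new} implies \eqref{old}. If $F(R)\ge cR^\lambda(\log R)^\sigma$ for large $R$, then solutions of unit mass satisfy
\[
\|u(t)\|_\infty\le C\big(t^\lambda(\log t)^{2\sigma}\big)^{-\frac1{\lambda(m-1)+2}}\qquad\text{for large }t.
\]
This gains a factor $(\log t)^{\lambda/(\lambda(m-1)+2)}$ over \cite[Corollary 1.6(b)]{GMP}. By part (b), the rate $t^{-1/m}$ of \cite[Theorem 1.8]{GMP} is the exact one if and only if $h_*(r)\asymp r^2$ for large $r$.
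\end{remark}

Finally we consider the bounds of Barenblatt type
\begin{align}
t\,u(x,t)^{m-1}&\le\Gamma\big(R_o(\Gamma t)^2-d(x,o)^2\big)_+,\tag{UB}\label{UB}\\
t\,u(x,t)^{m-1}&\ge\Gamma^{-1}\big(R_o(t/\Gamma)^2-d(x,o)^2\big)_+.\tag{LB}\label{LB}
\end{align}
We say that $M$ satisfies one of them if there is $\Gamma\ge1$ such that it holds for all $o\in M$, all $t>0$, and all $u_0\in X$ of unit mass which vanish outside $B_{R_o(t/\Gamma)}(o)$. Both properties persist when $\Gamma$ is increased.

\begin{theorem}[Optimality of the geometric assumptions]\label{T4}
The manifold $M$ satisfies \eqref{UB} if and only if it satisfies \eqref{FK}. It satisfies both \eqref{UB} and \eqref{LB} if and only if it satisfies \eqref{VD} and \eqref{PI}.
\end{theorem}

\subsection{Organization of the paper}
Section \ref{geo} collects linear tools. Section \ref{basic} contains the estimates for time integrals of $u^m$ on which Theorem \ref{T1} rests. In Section \ref{apriori} we estimate $z_t$ and $\Phi_t$ by means of the heat kernel. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Section \ref{proofs}, and Corollary \ref{C} and Theorem \ref{T4} in Section \ref{opt}.

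\section{Geometric setting}\label{geo}

\subsection{General manifolds}
Our maximum principle is a form of Yau's $L^2$ Liouville theorem \cite{Y}.

\begin{lemma}\label{MP}
Let $v\in L^2(M)$ be continuous and nonnegative. Suppose that $\Delta v\ge f$ in the open set $\{v>0\}$, where $f$ is locally integrable and a.e.\ positive in that set. Then $v\equiv0$.
\end{lemma}

\begin{proof}
The function $v$ is subharmonic where it is positive. Hence it is subharmonic in $M$, and belongs to $H^1_{\rm loc}(M)$. The Caccioppoli inequality gives $\int_{B_r(x)}|\nabla v|^2d\mu\le4r^{-2}\|v\|_2^2$ for all $r$, so $v$ is constant. A positive constant is excluded by $f>0$.
\end{proof}

The definition of $\mathcal S_t$ shows that
\begin{equation}\label{scale}
\phi\in\mathcal S_t,\quad0<\kappa^{m-1}T\le t\quad\Longrightarrow\quad\kappa\phi\in\mathcal S_T.
\end{equation}
The next construction is familiar from the theory of sublinear elliptic equations \cite{BK}.

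\begin{lemma}\label{test}
Let $\xi\ge0$ be locally Lipschitz in $M$, with $-\Delta\xi\le1$ in $\{\xi>0\}$. Then $(\xi/(qt))^p\in\mathcal S_t$.
\end{lemma}

\begin{proof}
If $\chi$ is smooth, convex, nondecreasing and zero near $0$, then $-\Delta\chi(\xi)\le\chi'(\xi)$ in $M$. Approximating $s\mapsto s^q$ in $C^1_{\rm loc}([0,\infty))$ by such functions, we get $-\Delta(\xi^q)\le q\xi^p$. Since $mp=q=p+1$, this is the claim.
\end{proof}

Let $P_s$ be the heat semigroup and $K(s,x,y)$ its kernel. If $v,\Delta v\in L^2(M)$, then by completeness $v$ lies in the domain of the generator. Hence
\begin{equation}\label{duh}
e^{\beta s}P_sv-v=\int_0^se^{\beta\sigma}P_\sigma(\Delta v+\beta v)\,d\sigma\qquad(\beta\in\mathbb R,\ s>0).
\end{equation}
We shall combine this with the elementary inequality
\begin{equation}\label{young}
(v/t)^{1/m}\le v/s+(s/t)^p\qquad(v\ge0,\ s,t>0).
\end{equation}
Indeed, if the left-hand side exceeds $(s/t)^p$, then it is at most $v/s$.

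\subsection{Volume and heat kernel bounds}
Since $M$ is connected and noncompact, \eqref{VD} yields $\nu,\nu'>0$ such that
\begin{equation}\label{vol}
c\Big(\frac Rr\Big)^{\nu'}\le\frac{V(x,R)}{V(x,r)}\le C\Big(\frac Rr\Big)^\nu\qquad(0<r\le R).
\end{equation}
It also implies stochastic completeness, $P_s1=1$; see \cite{G3}. By \cite{G2}, \eqref{FK} is equivalent to \eqref{VD} together with
\begin{equation}\label{UE}
K(s,x,y)\le\frac C{V(x,\sqrt s)}\,e^{-d(x,y)^2/(Cs)}.
\end{equation}
By \cite{G1,SC}, conditions \eqref{VD} and \eqref{PI} imply both \eqref{UE} and
\begin{equation}\label{LE}
K(s,x,y)\ge\frac1{CV(x,\sqrt s)}\,e^{-Cd(x,y)^2/s}.
\end{equation}
If $\Ric\ge0$, then \eqref{VD}, \eqref{UE} and \eqref{LE} hold with constants depending only on $n$, by volume comparison and \cite{LY}. Summing over dyadic annuli, we obtain from \eqref{VD} and \eqref{UE} that
\begin{equation}\label{mom}
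\int_MK(s,x,y)\Big(1+\frac{d(x,y)}{\sqrt s}\Big)^Nd\mu(y)\le C_N\qquad(N>0).
\end{equation}

\begin{lemma}\label{weight}
Assume \eqref{FK}. Fix $N>0$ and $x\in M$, and set $\omega_s=1+d(x,\cdot)/\sqrt s$. For each $s>0$ there is a continuous function $\Psi_s\ge1$ such that
\[
C_0^{-1}\omega_s^N\le\Psi_s\le C_0\,\omega_s^N,\qquad s\Delta\Psi_s\le\Psi_s,
\]
where $C_0$ is independent of $x$ and $s$.
\end{lemma}

\begin{proof}
Let $\mathcal R=\int_0^\infty e^{-\theta}P_{\theta s}\,d\theta$ and $\Psi_s=\mathcal R(\omega_s^N)$. Then $\Psi_s\ge\mathcal R1=1$. The triangle inequality gives $\omega_s(y')^{\pm1}\le\omega_s(y)^{\pm1}(1+d(y,y')/\sqrt s)$. By \eqref{mom},
\[
P_{\theta s}(\omega_s^{\pm N})\le C_N(1+\theta)^{N/2}\omega_s^{\pm N},\qquad\text{hence}\qquad\mathcal R(\omega_s^{\pm N})\le C_0\,\omega_s^{\pm N}.
\]
The lower bound for $\Psi_s$ follows from the Cauchy--Schwarz inequality $1\le\mathcal R(\omega_s^N)\mathcal R(\omega_s^{-N})$. Finally, approximating $\omega_s^N$ monotonically by compactly supported functions, we find $\Psi_s-s\Delta\Psi_s=\omega_s^N$. This gives the last inequality and the continuity of $\Psi_s$.
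\end{proof}

\section{Basic estimates for solutions}\label{basic}

In this section $M$ is arbitrary, $u_0\in X$, and all constants depend only on $m$. Set
\[
w(t)=\int_0^tu(\tau)^m\,d\tau,\qquad W_t=tz_t^m.
\]
Both functions belong to $X$ and satisfy
\begin{equation}\label{dual}
u_0+\Delta w(t)=u(t),\qquad u_0+\Delta W_t=(W_t/t)^{1/m}.
\end{equation}
The first identity follows by summing the equations of the implicit scheme and passing to the limit in $L^1$. It replaces the dual formulation of \cite{GMP}, and does not require a Green function.

\begin{lemma}\label{comp}
Let $T>0$, and let $0\le H_0\le H_1$ be continuous functions on $M$ such that
\[
u_0+\Delta H_i\le\frac12\Big(\frac{H_1-H_0}T\Big)^{1/m},\qquad i=0,1.
\]
Then $w(t)\le Z(t):=H_0+\frac tT(H_1-H_0)$ for $0\le t\le T$.
\end{lemma}

\begin{proof}
Let $\zeta=((H_1-H_0)/T)^{1/m}$. Since $Z(t)$ is a convex combination of $H_0$ and $H_1$, we have $u_0+\Delta Z(t)\le\zeta/2$. Fix $\eta>0$. The inequality $w(t)\le Z(t)+\eta$ holds for all small $t$, because $w(t)\le t\|u_0\|_\infty^m$.

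Let $\theta=2^{1-m}$ and $t\le T$, and suppose that the inequality holds at time $\theta t$. By \eqref{BC}, $u(\tau)\le2u(t)$ for $\theta t\le\tau\le t$. In the set $O=\{w(t)>Z(t)+\eta\}$ we therefore have
\[
(1-\theta)t\,\zeta^m=Z(t)-Z(\theta t)<w(t)-w(\theta t)\le(1-\theta)t\,(2u(t))^m.
\]
Hence $\Delta(w(t)-Z(t))\ge u(t)-\zeta/2>0$ in $O$. Lemma \ref{MP}, applied to $(w(t)-Z(t)-\eta)_+\le w(t)$, shows that $O$ is empty. Every $t\in(0,T]$ is reached from small times in finitely many such steps. Letting $\eta\to0$ completes the proof.
\end{proof}

We next average in time, with a weight of the kind used in the test function method \cite{BP}.

\begin{lemma}\label{aver}
For $0\le t_1<t_2$, let
\[
Y_{t_1,t_2}=\int_{t_1}^{t_2}\Big(\frac{t_2-\tau}{t_2-t_1}\Big)^qu(\tau)^m\,d\tau.
\]
Then $Y_{t_1,t_2}$ and its Laplacian belong to $L^1(M)\cap L^\infty(M)$, and
\begin{equation}\label{Y1}
0\le u(t_1)+\Delta Y_{t_1,t_2}\le q\Big(\frac{Y_{t_1,t_2}}{t_2-t_1}\Big)^{1/m}.
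\end{equation}
Moreover, $Y_t:=Y_{t,2t}$ satisfies
\begin{equation}\label{Y2}
Y_t\le w(2t)-w(t),\qquad-\Delta Y_t\le u(t)\le C_1(Y_t/t)^{1/m}.
\end{equation}
\end{lemma}

\begin{proof}
Call the weight $\Theta(\tau)$. Since $q-1=q/m$, we have $-\Theta'=q\,\Theta^{1/m}/(t_2-t_1)$. Integration by parts gives $Y_{t_1,t_2}=\int_{t_1}^{t_2}(-\Theta')\,w\,d\tau-w(t_1)$. By \eqref{dual},
\[
u(t_1)+\Delta Y_{t_1,t_2}=\frac q{t_2-t_1}\int_{t_1}^{t_2}\Theta^{1/m}u\,d\tau,
\]
and \eqref{Y1} follows from Jensen's inequality. By \eqref{BC}, $u(\tau)^m\ge2^{-q}u(t)^m$ for $t\le\tau\le2t$. Thus $Y_t\ge2^{-q}(q+1)^{-1}t\,u(t)^m$, which is the last inequality in \eqref{Y2}. The other two follow from $\Theta\le1$ and \eqref{Y1}.
\end{proof}

\begin{proposition}\label{wW}
For every $t>0$,
\[
\tfrac12\,w(4^{-m}t)\le W_t\le w(q^mt).
\]
\end{proposition}

\begin{proof}
We have $u_0+\Delta W_t=z_t$ and $u_0+2\Delta W_t=2z_t-u_0\le2z_t$. Lemma \ref{comp} therefore applies with $H_0=W_t$, $H_1=2W_t$ and $T=4^{-m}t$, and gives the first inequality.

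For the second, let $Y=Y_{0,q^mt}$, so that $Y\le w(q^mt)$. By \eqref{Y1}, $u_0+\Delta Y\le(Y/t)^{1/m}$. Hence
\[
\Delta(W_t-Y)\ge(W_t/t)^{1/m}-(Y/t)^{1/m}>0\qquad\text{in }\{W_t>Y\}.
\]
Lemma \ref{MP} gives $W_t\le Y$.
\end{proof}

A lower bound for $w(t)$ does not by itself bound $u(t)$ from below, because the integral may be dominated by very small times. The next result is the key step: a minorant coming from $\mathcal S_t$ is also controlled by the part of the integral over times comparable with $t$.

\begin{proposition}\label{key}
There exists $\varepsilon\in(0,1)$ with the following property. If $\phi\in\mathcal S_t$ and $t\phi^m\le w(t)$ in $M$, then at every point of $M$
\begin{equation}\label{keyeq}
t\phi^m\le2\big(w(2t)-w(\varepsilon t)\big).
\end{equation}
The right-hand side is at most $Ct\,u(2t)^m$.
\end{proposition}

\begin{proof}
Take $H_0=w(t)-t\phi^m\ge0$ and $H_1=w(t)+Y_t$, so that $H_1-H_0=Y_t+t\phi^m$. By \eqref{dual} and Lemma \ref{aver},
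\[
u_0+\Delta H_0\le u(t)+\phi\le C_1(Y_t/t)^{1/m}+\phi,\qquad u_0+\Delta H_1\le q(Y_t/t)^{1/m}.
\]
Both right-hand sides are at most $C_2((H_1-H_0)/t)^{1/m}$, with $C_2=C_1+q$. We may thus apply Lemma \ref{comp} with $T=(2C_2)^{-m}t$. At the time $\varepsilon t:=T/2$ it gives
\[
w(\varepsilon t)\le\tfrac12(H_0+H_1)=w(t)+\tfrac12Y_t-\tfrac12t\phi^m\le w(2t)-\tfrac12t\phi^m.
\]
This is \eqref{keyeq}. The last assertion follows from \eqref{BC}.
\end{proof}

\section{A priori estimates for the stationary problem}\label{apriori}

Here $u_0\in X$, and the constants depend only on $m$ and on the constants in \eqref{VD}, \eqref{UE} and, when it is used, \eqref{LE}. We set
\[
I_s=\int_0^sP_\sigma u_0\,d\sigma,\qquad\text{so that}\qquad u_0+\Delta I_s=P_su_0.
\]

\begin{proposition}\label{upper}
Assume \eqref{FK}. There exist $\varepsilon_0,C>0$ such that, if $x\in M$, $T>0$, $r>\rho(x,T)$ and $0<t\le\varepsilon_0T$, then
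\[
P_{r^2}W_t(x)\le Cr^2(r^2/T)^p.
\]
\end{proposition}

\begin{proof}
By assumption, $A(x,R)\le(R^2/T)^p$ for all $R\ge r$. We use Lemma \ref{weight} with $N=\nu+2p+3$, and note that $N>2q$.

\emph{Step 1: the linear flow.} Let $\sigma\ge r^2$, $y\in M$ and $R_j=2^j\sqrt\sigma\,\omega_\sigma(y)$. Then $B_{2^j\sqrt\sigma}(y)\subset B_{R_j}(x)\subset B_{2R_j}(y)$. By \eqref{UE} and \eqref{vol},
\begin{equation}\label{lin}
P_\sigma u_0(y)\le C\sum_{j\ge0}e^{-c4^j}\frac{V(y,2R_j)}{V(y,\sqrt\sigma)}\Big(\frac{R_j^2}T\Big)^p\le C\Big(\frac\sigma T\Big)^p\omega_\sigma(y)^{N-3}.
\end{equation}

\emph{Step 2: one barrier for each scale.} For $Q>1$ to be chosen and $k\ge0$, set
\[
s_k=Q^{2k}r^2,\qquad\ell_k=(s_k/T)^p,\qquad a_k=s_k\ell_k=T\ell_k^m,\qquad Z_k=I_{s_k}+a_k\Psi_{s_k}.
\]
Then $a_{k+1}=Q^{2q}a_k$. Where $d(x,\cdot)\ge Q\sqrt{s_k}$ we have $\omega_{s_{k+1}}\le2\omega_{s_k}/Q$, and therefore
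\[
a_{k+1}\Psi_{s_{k+1}}\le C_0^22^NQ^{2q-N}a_k\Psi_{s_k}\le\tfrac12a_k\Psi_{s_k},
\]
once $Q$ is fixed large enough. By \eqref{lin},
\[
I_{s_{k+1}}-I_{s_k}\le CQ^{2q}a_k\,\omega_{s_k}^{N-3}.
\]
If $L\ge Q$ is fixed large enough, this is at most $\frac12a_k\Psi_{s_k}$ outside the ball $U_k=B_{L\sqrt{s_k}}(x)$. Thus
\begin{equation}\label{out}
Z_{k+1}\le Z_k\qquad\text{in }M\setminus U_k.
\end{equation}
Moreover, \eqref{lin} and Lemma \ref{weight} give
\begin{equation}\label{in}
u_0+\Delta Z_k\le P_{s_k}u_0+\ell_k\Psi_{s_k}\le C_3\ell_k\qquad\text{in }U_k.
\end{equation}
The constants $Q$, $L$ and $C_3$ do not depend on $k$.

\emph{Step 3: downward induction.} Let $\varepsilon_0=C_3^{-m}$. We claim that $W_t\le Z_k$ for all $k$. This holds for large $k$, since $W_t$ is bounded and $Z_k\ge a_k\to\infty$. Suppose that it holds for $k+1$. By \eqref{out}, the set $\{W_t>Z_k\}$ is contained in $U_k$. In this set
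\[
u_0+\Delta W_t=(W_t/t)^{1/m}>(a_k/t)^{1/m}=(T/t)^{1/m}\ell_k\ge C_3\ell_k.
\]
By \eqref{in} and Lemma \ref{MP}, the set is empty. This proves the claim.

Finally, the case $k=0$, together with \eqref{lin} and \eqref{mom}, yields
\[
P_{r^2}W_t(x)\le\int_{r^2}^{2r^2}P_\sigma u_0(x)\,d\sigma+a_0P_{r^2}\Psi_{r^2}(x)\le Ca_0.\qedhere
\]
\end{proof}

\begin{proposition}\label{lower}
Assume \eqref{VD} and \eqref{PI}. There exist $c,\Lambda>0$ such that
\[
t\,\Phi_t(x)^{m-1}\ge c\,\rho(x,t/\Lambda)^2\qquad\text{for all }x\in M,\ t>0.
\]
\end{proposition}

\begin{proof}
For $r>0$, let $f=\int_0^{r^2}P_\sigma\one_{B_r(x)}\,d\sigma$. Then $0\le f\le r^2$ and $-\Delta f\le1$. By \eqref{LE}, $f(x)\ge2\delta r^2$ for a constant $\delta>0$. By \eqref{mom}, $f\le\delta r^2$ outside $B_{Lr}(x)$ for a large constant $L$. Lemma \ref{test} shows that
\[
\phi=\Big(\frac{(f-\delta r^2)_+}{qt}\Big)^p\in\mathcal S_t,\qquad\phi\le\Big(\frac{r^2}t\Big)^p\one_{B_{Lr}(x)},\qquad\phi(x)\ge\Big(\frac{\delta r^2}{qt}\Big)^p.
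\]
It therefore suffices to prove that, for a large constant $\Lambda$, the condition $A(x,r)>(\Lambda r^2/t)^p$ implies $z_t\ge(r^2/t)^p$ in $B_{Lr}(x)$.

By \eqref{dual} and \eqref{young}, $\Delta W_t-W_t/r^2\le(r^2/t)^p-u_0$. Formula \eqref{duh}, with $s=r^2$ and $\beta=-1/r^2$, then gives
\[
W_t\ge e^{-1}I_{r^2}-r^2(r^2/t)^p.
\]
Using \eqref{LE} for times in $[r^2/2,r^2]$, together with \eqref{VD}, we find $I_{r^2}\ge c\,r^2A(x,r)$ in $B_{Lr}(x)$. Hence in this ball
\[
z_t^m=W_t/t\ge(ce^{-1}\Lambda^p-1)(r^2/t)^{mp}.
\]
We conclude by choosing $\Lambda$ so that $ce^{-1}\Lambda^p\ge2$.
\end{proof}

\section{Proof of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{T1}]
For the upper bound, let $\phi=\kappa(Y_t/t)^{1/m}$ and $b=2\cdot4^m$. By \eqref{Y2} and Proposition \ref{wW},
\begin{equation}\label{YW}
Y_t\le w(2t)\le2W_{bt}.
\end{equation}
Thus $\phi^m\le2b\kappa^mz_{bt}^m$. By \eqref{Y2} we also have $-bt\Delta(\phi^m)\le bC_1\kappa^{m-1}\phi$. If $\kappa=\kappa(m)$ is small, then $\phi\le z_{bt}$ and $\phi\in\mathcal S_{bt}$. Consequently $u(t)\le C_1\kappa^{-1}\phi\le C\Phi_{bt}$.

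For the lower bound, let $\tau>0$, and let $\phi\in\mathcal S_\tau$ satisfy $\phi\le z_\tau$. Put $T=q^m\tau$ and $\kappa=q^{-q}$, so that $\kappa^{m-1}T=\tau$. By \eqref{scale}, $\kappa\phi\in\mathcal S_T$. By Proposition \ref{wW},
\[
T(\kappa\phi)^m=\kappa\tau\phi^m\le W_\tau\le w(T).
\]
We apply Proposition \ref{key} and take the supremum over $\phi$ in \eqref{keyeq}. This gives
\[
T(\kappa\Phi_\tau)^m\le2\big(w(2T)-w(\varepsilon T)\big)\le CT\,u(2T)^m.
\]
It remains to choose $\tau=\frac12q^{-m}t$, so that $2T=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Upper bound.} Fix $\lambda>\mathcal N(t)$. Let $z^{(j)}\uparrow z_t$ be the Dirichlet approximations of Section \ref{sol}. The open sets $\Omega_j=\{z^{(j)}>\lambda\}$ are relatively compact and increase to $\Omega=\{z_t>\lambda\}$. If $\Omega_j\ne\emptyset$, the function $v_j=t((z^{(j)})^m-\lambda^m)_+$ belongs to $H^1_0(\Omega_j)$ and satisfies $-\Delta v_j\le u_0-\lambda$ in $\Omega_j$. Hence
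\[
0\le v_j\le G_{\Omega_j}u_0-\lambda E_{\Omega_j}.
\]
Since $\lambda>\mathcal N(t)$, this forces $\|E_{\Omega_j}\|_\infty\le t\lambda^{m-1}$. The increasing limit $E=\lim_jE_{\Omega_j}$ thus satisfies $-\Delta E=1$ and $0\le E\le t\lambda^{m-1}$ in $\Omega$. We set $E=0$ outside $\Omega$.

Let $\phi\in\mathcal S_t$ with $\phi\le z_t$, and let $S'>S=\sup\phi$. Consider
\[
v=(t\phi^m-t\lambda^m-S'E)_+.
\]
This function is continuous in $\Omega$. It is bounded by $t(z_t^m-\lambda^m)_+$, which is continuous, belongs to $L^2(M)$ and vanishes outside $\Omega$. So $v$ is continuous in $M$ and belongs to $L^2(M)$. Moreover $\Delta v\ge S'-\phi>0$ in $\{v>0\}$, so $v\equiv0$ by Lemma \ref{MP}. Letting $S'\to S$, we get $S^m\le\lambda^m+S\lambda^{m-1}$, and hence $S\le2^p\lambda$.

We have proved that $\Phi_t\le2^p\mathcal N(t)$. Since $\mathcal N$ is nonincreasing, Theorem \ref{T1} gives $\|u(t)\|_\infty\le C\mathcal N(bt)\le C\mathcal N(t)$.

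\emph{Lower bound.} Let $\Omega\Subset M$ and $\lambda>0$ satisfy $G_\Omega u_0\ge\lambda E_\Omega$ and $\|E_\Omega\|_\infty\ge t\lambda^{m-1}$. We must show that $\|u(t)\|_\infty\ge c\lambda$, and we may suppose that $u(t)\le\lambda/2$. By \eqref{dual} and the weak maximum principle,
\[
w(t)\ge G_\Omega(u_0-u(t))\ge\tfrac\lambda2E_\Omega\qquad\text{in }\Omega.
\]
Let $s=t\lambda^{m-1}/2$. Choose a smooth open set $D\Subset\Omega$ with $\|E_D\|_\infty\ge s$, and extend $E_D$ by zero. The function $\xi=(E_D-\|E_D\|_\infty+s)_+$ has maximum $s$, vanishes outside $D$, and is at most $E_\Omega$ in $\Omega$. By Lemma \ref{test} and \eqref{scale}, $\phi=\frac12(\xi/(qt))^p$ belongs to $\mathcal S_t$. Furthermore,
\[
t\phi^m\le\tfrac12\,\xi\,(s/t)^p\le\tfrac\lambda2\,\xi\le w(t).
\]
Proposition \ref{key} yields $\|u(t)\|_\infty\ge\|u(2t)\|_\infty\ge c\max\phi\ge c\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
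Let first $u_0\in X$. The lower bound follows from Theorem \ref{T1} and Proposition \ref{lower}.

For the upper bound, assume \eqref{FK}. By \eqref{Y2}, and by \eqref{young} with $t/C_1^m$ in place of $t$, we have $\Delta Y_t+Y_t/s\ge-C(s/t)^p$ for every $s>0$. Formula \eqref{duh} with $\beta=1/s$, followed by \eqref{YW}, gives
\[
Y_t\le eP_sY_t+Cs(s/t)^p\le2eP_sW_{bt}+Cs(s/t)^p.
\]
By continuity this holds at every point. Let $T=bt/\varepsilon_0$, $x\in M$ and $r>\rho(x,T)$. Taking $s=r^2$ and applying Proposition \ref{upper}, we obtain $Y_t(x)/t\le C(r^2/t)^{mp}$. We let $r\downarrow\rho(x,T)$ and use the last inequality in \eqref{Y2}. This proves the upper bound.

Since $\rho(x,\cdot)$ is nondecreasing, one constant $C$ can be used throughout \eqref{main}. If $\Ric\ge0$, it depends only on $n$ and $m$. Finally, if data in $X$ increase to $u_0\in L^1_{\rm loc}(M)$, their functions $\rho$ increase to that of $u_0$, because the inequality defining $\rho$ is strict. Hence \eqref{main} passes to the limit.
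\end{proof}

\section{Applications and optimality}\label{opt}

Under \eqref{VD}, the definition of $R_x$ and \eqref{vol} give, with $\gamma=1/(2+\nu(m-1))$,
\begin{equation}\label{Rs}
c\Lambda^\gamma R_x(\tau)\le R_x(\Lambda\tau)\le\Lambda^{1/2}R_x(\tau)\qquad(\Lambda\ge1).
\end{equation}

\begin{lemma}\label{bar}
Assume \eqref{VD}. If the upper bound in \eqref{main} holds for all $u_0\in X$, then $M$ satisfies \eqref{UB}. Likewise, the lower bound in \eqref{main} implies \eqref{LB}.
\end{lemma}

\begin{proof}
Let $C\ge1$ be the constant in \eqref{main}, and let $C_D$ be such that $V(x,3r)\le C_DV(x,r)$ for all $x,r$. Suppose that $u_0$ has unit mass and vanishes outside $B_{r_0}(o)$, where $r_0=R_o(t/\Gamma)$.

Let $R_1=R_o(CC_D^{m-1}t)\ge r_0$. If $r^2<CtA(x,r)^{m-1}$, then $d(x,o)<r+r_0$. Either $r\le r_0$, or else $V(o,r)\le V(x,3r)\le C_DV(x,r)$, and then $r^2V(o,r)^{m-1}<CC_D^{m-1}t$. In both cases $r\le R_1$ and $d(x,o)<2R_1$. Therefore
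\[
t\,u(t)^{m-1}\le CR_1^2\,\one_{B_{2R_1}(o)}.
\]
By \eqref{Rs}, $R_o(\Gamma t)\ge3R_1$ for a large constant $\Gamma\ge C$, and \eqref{UB} follows.

If $x\in B_{r_0}(o)$, then $A(x,2r_0)\ge1/(C_DV(o,r_0))$. Hence
\[
(2r_0)^2A(x,2r_0)^{1-m}\le4C_D^{m-1}t/\Gamma<t/C
\]
for large $\Gamma$. Thus $\rho(x,t/C)\ge2r_0$, which gives \eqref{LB}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
(a) By scaling we may take $\alpha=1$. Then $A(x,r)\le1/V(x,r)$, so $\rho(x,t)\le R_x(t)$. Theorem \ref{T3} and \eqref{Rs} give
\[
u(x,t)\le C(R_x(t)^2/t)^p=C/V(x,R_x(t)).
\]
By \eqref{LB} and \eqref{Rs}, data concentrated near a point $o$ satisfy $\|u(t)\|_\infty\ge c(R_o(t)^2/t)^p$. The supremum in \eqref{new} is thus comparable with $(R^2/t)^p$, where $R=\sup_xR_x(t)$.

Now $r<R$ if and only if $r^2F(r)^{m-1}<t$. By volume comparison, $F$ is nondecreasing and $F(r)/r^n$ is nonincreasing. If $F(1)=0$, then $F\equiv0$ and $R=\infty$. Otherwise $F$ is positive and continuous, so $R^2F(R)^{m-1}=t$ and $(R^2/t)^p=1/F(R)$.

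(b) Let $H(x,r)=r^2+V(x,r)g(x,r)$. This function increases in $r$, since $\partial_rH\ge r$. Hence $h_*$ is nondecreasing, and $r(\Lambda t)\le\Lambda^{1/2}r(t)$ for $\Lambda\ge1$. By \eqref{VD}, $H(x,r)\asymp V(x,r)g(x,r)$, and by \cite{LY}, $G(x,y)\asymp g(x,d(x,y))$.

For $r\ge1$, the weight centred at $x$ in the $L^1_G$ norm is at least $cg(x,r)$ on $B_r(x)$. So $\|u_0\|_{L^1_G}\le1$ implies $A(x,r)\le C/h_*(r)$ for $r\ge1$, and hence $\rho(x,t)\le\max\{1,r(Ct)\}$. The upper bound follows from Theorem \ref{T3}.

Conversely, Fubini's theorem gives $\int_{B_R(y)}G(y,\cdot)\,d\mu\le CH(y,R)$. By the maximum principle, the Green potential of $\one_{B_r(x)}$ is bounded by its supremum over $\overline{B_r(x)}$. It is therefore at most
\[
C\sup_{d(x,y)\le r}H(y,2r)\le CH(x,r),
\]
where we used \eqref{VD}. Thus, for $r\ge1$, the datum $u_0=c\one_{B_r(x)}/H(x,r)$ has $L^1_G$ norm at most $1$. It satisfies $A(\cdot,r/2)=c/H(x,r)$ in $B_{r/2}(x)$. By Theorem \ref{T3}, there is a constant $c'>0$ such that $\|u(t)\|_\infty\ge c'(r^2/t)^p$ whenever $r^2H(x,r)^{m-1}<c't$. For large $t$ this condition is met by $r=r(c't)/2\ge1$ and a suitable $x$.
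\end{proof}

\subsection{Optimality of the geometric assumptions}

\begin{proof}[Proof of Theorem \ref{T4}]
The geometric conditions are sufficient by Theorem \ref{T3} and Lemma \ref{bar}. For the converse, assume \eqref{UB}.

\emph{Step 1: volume doubling.} Given $o$ and $R$, choose $t$ with $R_o(\Gamma t)=R$, and take any datum admissible in \eqref{UB}. Then
\[
u(t)\le\frac{\Gamma^{2p}}{V(o,R)}\Big(1-\frac{d(\cdot,o)^2}{R^2}\Big)_+^p.
\]
By \eqref{BC}, $w(t)$ vanishes outside $B_R(o)$. Hence \eqref{dual} shows that $u(t)$ has unit mass. Integrating, we get for every $\theta\in(0,1)$
\[
1\le\Gamma^{2p}\Big(\frac{V(o,\theta R)}{V(o,R)}+(1-\theta^2)^p\Big).
\]
Fix $\theta$ so close to $1$ that $\Gamma^{2p}(1-\theta^2)^p\le\frac12$. Then $V(o,R)\le2\Gamma^{2p}V(o,\theta R)$, and iteration gives \eqref{VD}. In particular, \eqref{vol} and \eqref{Rs} are available.

\emph{Step 2: concentrated data.} In the rest of the proof, $u_0=\one_{B_\eta(o)}/V(o,\eta)$. This datum is admissible at all times from $t_\eta=\Gamma\eta^2V(o,\eta)^{m-1}$ on. At earlier times we use the bound $u\le1/V(o,\eta)$. For $t\ge t_\eta$ we have $\eta\le R_o(t)$, and \eqref{UB} and \eqref{Rs} give
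\begin{equation}\label{w1}
\|w(t)\|_1\le\int_0^t\|u(\tau)\|_\infty^{m-1}d\tau\le\Gamma\eta^2+\Gamma\int_0^tR_o(\Gamma\tau)^2\,\frac{d\tau}\tau\le CR_o(t)^2.
\end{equation}
They also give $\|u(t)\|_\infty\le C/V(o,R_o(t))$.

\emph{Step 3: the Faber--Krahn inequality.} By inner approximation, it suffices to consider a smooth open set $\Omega\subset B_r(x)$. Let $\varphi\ge0$ be a first Dirichlet eigenfunction, extended by zero and normalized by $\max\varphi=1$. Choose $o$ with $\varphi(o)=1$. Since $-\Delta\varphi\le\lambda_1(\Omega)\varphi$ in $M$, identity \eqref{dual} yields
\[
\int_Mu_0\varphi\,d\mu\le\int_Mu(t)\varphi\,d\mu+\lambda_1(\Omega)\int_Mw(t)\varphi\,d\mu.
\]
We apply Step 2, write $R=R_o(t)$ and let $\eta\to0$. This gives
\[
1\le C\frac{\mu(\Omega)}{V(o,R)}+C\lambda_1(\Omega)R^2\qquad\text{for all }R>0.
\]
Let $\beta=\mu(\Omega)/V(x,r)\le1$ and $R=L\beta^{1/\nu}r$, with $L\ge1$. By \eqref{vol},
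\[
V(o,R)\ge cL^{\nu'}\beta\,V(o,2r)\ge cL^{\nu'}\mu(\Omega).
\]
For a large constant $L$, the term $C\mu(\Omega)/V(o,R)$ is at most $\frac12$. Hence $\lambda_1(\Omega)\ge cr^{-2}\beta^{-2/\nu}$, which is \eqref{FK}. In particular, \eqref{UE} holds.

\emph{Step 4: the Poincar\'e inequality.} Assume also \eqref{LB}, with the same $\Gamma$. Fix $B=B_r(x_0)$ and a smooth open set $D$ with $B_{7\Gamma r}(x_0)\subset D\subset B_{8\Gamma r}(x_0)$. Let $o\in B$ and $\eta\le r$. Define $t$ by $R_o(t/(2\Gamma))=3r$, so that $t\asymp r^2\mu(B)^{m-1}$.

By \eqref{LB}, $\tau u(\tau)^{m-1}\ge5r^2/\Gamma$ in $B$ for $t/2\le\tau\le t$. Together with \eqref{w1}, this gives
\[
w(t)\ge\frac{c_1r^2}{\mu(B)}\quad\text{in }B,\qquad\|w(t)\|_1\le Cr^2.
\]
Since $R_o(\Gamma t)\le3\sqrt2\,\Gamma r$, the function $w(t)$ has compact support in $D$, as in Step 1. Let $P^D_s$ be the Dirichlet heat semigroup of $D$, with kernel $K^D\le K$. As $-\Delta w(t)\le u_0$, estimate \eqref{UE} gives, for $x\in B$,
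\[
\int_0^sP^D_\sigma u_0(x)\,d\sigma\ge w(x,t)-P_s^Dw(t)(x)\ge\frac{c_1r^2}{\mu(B)}-\frac{Cr^2}{V(x,\sqrt s)}.
\]
Take $s=L^2r^2$ with a large constant $L$. By \eqref{vol}, the right-hand side is then at least $c_1r^2/(2\mu(B))$. Letting $\eta\to0$ and using the Lebesgue differentiation theorem, we obtain
\begin{equation}\label{gl}
\int_0^sK^D(\sigma,x,o)\,d\sigma\ge\frac{c_1r^2}{2\mu(B)}\qquad\text{for a.e. }(x,o)\in B\times B.
\end{equation}

We finish with the argument of Kusuoka and Stroock \cite{KS}. The Neumann heat kernel $\widetilde K$ of $D$ dominates $K^D$. By the spectral theorem, for every $f\in C^\infty(M)$,
\[
\iint_{D\times D}(f(x)-f(y))^2\widetilde K(\sigma,x,y)\,d\mu(x)\,d\mu(y)\le2\sigma\int_D|\nabla f|^2d\mu.
\]
Integrating over $0<\sigma<s$ and using \eqref{gl}, we get
\[
c_1r^2\int_B|f-f_B|^2d\mu\le L^4r^4\int_D|\nabla f|^2d\mu.
\]
This is \eqref{PI}.
\end{proof}

\begin{remark}
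By Lemma \ref{bar} and Theorem \ref{T4}, the assumptions of Theorem \ref{T3} are also necessary on a doubling manifold. There the upper bound in \eqref{main} is equivalent to \eqref{FK}, and the two-sided bound is equivalent to \eqref{PI}.
\end{remark}

\end{document}
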